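# Sharp convergence rates for Hamilton–Jacobi equations on junctions: the exponents 1/2, 1/3 and 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convergence exponent of vanishing viscosity and of monotone schemes for evolutionary Hamilton–Jacobi equations on junctions, with nonconvex Hamiltonians and general junction conditions. The error is $O((\varepsilon|\log\varepsilon|)^{1/3})$ on one-dimensional junctions and $O(\varepsilon^{1/4})$ in every higher dimension. Both exponents are sharp, already for a Hamiltonian that depends only on the gradient and jumps across a hyperplane. In particular, the Crandall–Lions rate $\varepsilon^{1/2}$ is false on junctions. For quasi-convex Hamiltonians in dimension one, we prove that the Godunov scheme does converge at rate $1/2$ for general junction conditions. This answers both questions on Hamilton–Jacobi equations left open by Guerand and Koumaiha.

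## 1. Introduction

### Setting

Fix $N\ge1$, $d\ge0$ and $T>0$. A junction consists of $N$ copies of $\mathbb R^d\times[0,\infty)$ glued along their boundaries. For $d=0$ it is a star-shaped network. Write $Z=(t,z)$ and $Q=[0,T]\times\mathbb R^d\times[0,\infty)$. A function on the junction is a family $u=(u_1,\dots,u_N)$ of functions of $(Z,x)\in Q$ with a common trace at $x=0$. We study

$$
\begin{cases}
\partial_tu_i+H_i(Z,x,D_zu_i,\partial_xu_i)=0,& x>0,\\
B(Z,D_Zu,\partial_xu_1,\dots,\partial_xu_N)=0,& x=0,
\end{cases}\tag{1.1}
$$

in the viscosity sense, with the usual relaxed junction condition (see §2). Write $\theta=(\lambda,\xi)$ for the variable dual to $Z$, and put $E_i(Z,x,\theta,p)=\lambda+H_i(Z,x,\xi,p)$. We assume:

- **(A1)** $H_i$ and $B$ are bounded and Lipschitz on every set where the gradient variables are bounded.
- **(A2)** $B$ is nondecreasing in $\lambda$ and nonincreasing in each $p_i$. For some $c_0>0$ and all $r\ge0$, $B(Z,\lambda+r,\xi,p-r\mathbf 1)\ge B(Z,\lambda,\xi,p)+c_0r$.
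- **(A3)** Uniformly in $(Z,x)$ and in bounded $\theta$: $H_i\to+\infty$ as $|p|\to\infty$, and $B\to+\infty$ as $\min_ip_i\to-\infty$ with $\max_ip_i$ bounded above.

This covers the Kirchhoff condition $B=-\sum_ip_i$ and the dynamic conditions $B=\lambda+F(p)$, including the flux-limited ones of [IM].

### Previous results

Without a junction, vanishing viscosity and monotone schemes converge with exponent $1/2$, which is optimal [CL]. On junctions, well-posedness is due to Imbert and Monneau [IM] for quasi-convex Hamiltonians and to Lions and Souganidis [LS1, LS2] for nonconvex ones; see also [BC, FIM]. The best rates we know for the evolution problem all concern $d=0$.

- Guerand and Koumaiha [GK] treat the Godunov scheme of [CLM], with nondegenerate $C^2$ quasi-convex Hamiltonians and flux-limited conditions. Their exponent is $1/2$ for a strict flux limiter and $2/5$ for the minimal one. They ask whether $2/5$ is optimal, and they leave error estimates for general junction conditions open.
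- Carlini, Festa and Forcadel [CFF] and Carlini, Coscetti and Pozza [CCP] obtain $1/2$ for monotone schemes with convex Hamiltonians and flux-limited conditions.
- For nonconvex Hamiltonians and the Kirchhoff condition, Morfe [M] obtains $1/2$ for stationary problems. For the evolution problem his exponent is $1/7$ in the arXiv version (as we recall it, $1/6$ in the journal version).

We know of no earlier rate for (1.1) in this generality when $d\ge1$, and of no earlier example in which $1/2$ fails.

### New results

In §2 we define *$\varepsilon$-subsolutions* and *$\varepsilon$-supersolutions*. These include exact viscosity solutions, solutions with added viscosity $O(\varepsilon)$, and solutions of consistent monotone schemes with mesh $O(\varepsilon)$. Put

$$
\eta(\varepsilon)=(\varepsilon|\log\varepsilon|)^{1/3}\ \text{ if } d=0,\qquad \eta(\varepsilon)=\varepsilon^{1/4}\ \text{ if } d\ge1 .
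$$

**Theorem 1 (upper bounds).** *Assume (A1)–(A3). Let $u$ be an $\varepsilon$-subsolution and $v$ an $\varepsilon$-supersolution. Suppose that one of them is defined on all of $Q$ and is $L$-Lipschitz on each branch. Suppose also that, on their common domain, $u-v$ is bounded above and $u\le v$ at $t=0$. Then, for $\varepsilon\le\varepsilon_0$,*
$$u\le v+C\eta(\varepsilon).$$
*The constants $C$ and $\varepsilon_0$ depend only on $L,T,N,d$ and the bounds in (A1)–(A3).*

So a Lipschitz solution of (1.1) is approximated within $C\eta(\varepsilon)$. No gradient bound on the approximation is needed. Letting $\varepsilon\to0$ also gives a comparison principle for exact sub- and supersolutions when one of them is Lipschitz.

For the lower bounds take $N=2$, $T=1$ and the Kirchhoff condition. Identify the junction with $\mathbb R^{d+1}$ by giving $x$ a sign, and let $H(x,P)=H_\pm(P)$ for $\pm x>0$, with $H_\pm$ Lipschitz and coercive. Let $u^\varepsilon$ solve one of

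$$
\partial_tu^\varepsilon+H(x,Du^\varepsilon)=\varepsilon\Delta u^\varepsilon\quad\text{in }\mathbb R^{d+1},\tag{V}
$$
$$
D_tu^\varepsilon+H(x,\nabla_hu^\varepsilon)=\varepsilon\Delta_hu^\varepsilon\quad\text{in }h\mathbb Z^{d+1}\setminus\{x=0\}.\tag{LF}
$$

In the Lax–Friedrichs scheme (LF), $D_t$ is the forward difference quotient, and $\nabla_h$, $\Delta_h$ are centred. We take $\varepsilon=\vartheta h$ with a fixed $\vartheta\ge\frac12\operatorname{Lip}H_\pm$, and $\Delta t=h/(2(d+1)\vartheta)$. At positive times the value at $x=0$ is the average of the values at $x=\pm h$. This scheme is monotone.

**Theorem 2 (sharpness).** *Let $\beta=1/3$ if $d=0$ and $\beta=1/4$ if $d\ge1$. Let $u$ solve (1.1) with the same initial datum as $u^\varepsilon$. For both (V) and (LF) the following hold.*

1. *For every small $\varepsilon$ there are Hamiltonians $H_\pm$ and an initial datum, with Lipschitz and coercivity bounds independent of $\varepsilon$, such that $\|u^\varepsilon-u\|_\infty\ge c\,\varepsilon^\beta$.*
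2. *For every positive nondecreasing $\omega$ with $\omega(0^+)=0$, there is one pair of Lipschitz coercive Hamiltonians and one bounded Lipschitz initial datum such that*
$$\limsup_{\varepsilon\to0}\frac{\|u^\varepsilon-u\|_\infty}{\omega(\varepsilon)\,\varepsilon^\beta}=\infty .$$

Finally, let $d=0$ and $B=\lambda+F(p)$. Suppose $H_i=H_i(p)$ is quasi-convex, that is, nonincreasing to the left of some $p_i^0$ and nondecreasing to its right. Put $H_i^+(p)=H_i(\max(p,p_i^0))$ and $H_i^-(p)=H_i(\min(p,p_i^0))$. The scheme of [CLM, GK] is

$$
\begin{cases}
D_tU_i+\max\{H_i^+(D^-U_i),H_i^-(D^+U_i)\}=0,&x\ge h,\\
D_tU+F(D^+U_1,\dots,D^+U_N)=0,&x=0,
\end{cases}\tag{G}
$$

where $D^\pm$ are one-sided difference quotients. It is monotone when $\Delta t\max(\operatorname{Lip}H_i,\|\operatorname{div}F\|_\infty)\le h$, which we assume.

**Theorem 3 (quasi-convex case).** *Let $H_i$ and $F$ be Lipschitz, with $H_i$ quasi-convex, and assume (A2)–(A3). For every Lipschitz initial datum, $|U-u|\le C\sqrt h$ up to time $T$.*

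This contains the setting of [GK]. The proof of their Theorem 3.1 (arXiv numbering) replaces $H_i$ and $F$ by Lipschitz functions, independently of $h$, without changing the numerical solution or its limit. Thus $2/5$ is not optimal, and general junction conditions have exponent $1/2$.

We do not know whether the logarithm in Theorem 1 is needed. Theorem 2 concerns the class of Lipschitz Hamiltonians and the approximations (V) and (LF). It does not exclude better rates for smoother Hamiltonians or for other particular schemes.

Auxiliary notation is local to each of §§3–5.

## 2. Approximate solutions

Let $\mathcal G=\Sigma\times\Xi$, where $\Sigma\subset[0,T]\times\mathbb R^d$ and $\Xi\subset[0,\infty)$ are closed and $0\in\Xi$. Thus $\mathcal G$ can be a grid or all of $Q$. Let $u=(u_i)$ be upper semicontinuous on $\mathcal G$.

For $P=(t,z,x)\in\mathcal G$ with $t>0$, let $Q_\varepsilon(P)$ be the set of points of $Q$ within distance $\varepsilon$ of $P$. A function $\varphi\in C^{1,1}(Q_\varepsilon(P))$ *tests $u_i$ at $P$* if the maximum of $u_i-\varphi$ over $\mathcal G\cap Q_\varepsilon(P)$ is attained at $P$. Let $[\varphi]$ be the Lipschitz constant of the full gradient of $\varphi$ on $Q_\varepsilon(P)$.

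**Definition.** The function $u$ is an *$\varepsilon$-subsolution* if the following hold at every such $P$.

- If $x>0$ and $\varphi$ tests $u_i$ at $P$, then $E_i[\varphi](P)\le\varepsilon(1+[\varphi])$.
- If $x=0$, the functions $\varphi_i$ have a common trace, and each $\varphi_i$ tests $u_i$ at $P$, then
$$\min\{B[\varphi],E_1[\varphi_1],\dots,E_N[\varphi_N]\}(P)\le\varepsilon\big(1+\max_i[\varphi_i]\big).$$

Lower semicontinuous $\varepsilon$-supersolutions are defined symmetrically.

Viscosity sub- and supersolutions are defined in the same way on $Q$, with local extrema, $C^1$ test functions and right-hand side $0$. As usual, their inequalities extend to $t=T$. They satisfy the definition for every $\varepsilon$. There are two other basic examples.

*Viscous equations.* Suppose $E_i[u_i]=\varepsilon\Delta u_i$ on the branches and $B[u]=0$ at the junction. Then $u$ is a $(d+1)\varepsilon$-solution, by the second derivative test and (A2). For (V), Duhamel's formula and a contraction argument give a solution with bounded gradient and with $u^\varepsilon-u_0$ bounded. For $t>0$ it is $C^1$ in space, so it satisfies the Kirchhoff condition, and it is classical off the interface.

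*Monotone schemes.* Suppose the equation at $P$ is $S_P[u]=0$, where $S_P$ is a nondecreasing function of the differences $u(P)-u(P')$. Here $|P-P'|\le Ch$, and $P'$ is on the same branch as $P$ if $x>0$. Suppose $S_P[\varphi]$ differs from $E_i[\varphi](P)$, respectively $B[\varphi](P)$, by at most $Ch(1+[\varphi])$. A test function from above satisfies $S_P[\varphi]\le S_P[u]$, and symmetrically from below. So $u$ is a $Ch$-solution. This includes (LF) and (G).

**Lemma 4.** *In the settings of Theorems 2 and 3, the solutions of (LF) and (G) with a Lipschitz datum $u_0$ are Lipschitz, uniformly in $h$. They converge locally uniformly to the unique Lipschitz solution of (1.1).*

*Proof.* The one-step map $\mathcal S$ is monotone, commutes with constants and with grid translations in $z$, and satisfies $|\mathcal Su_0-u_0|\le C\Delta t$. Hence the difference quotients in $t$ and $z$ are bounded.

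Let $p_0,p_1,\dots$ be the successive normal difference quotients along a half-line. The scheme gives $\mathcal H(p_{j-1},p_j)\le C$. Here $\mathcal H$, the numerical Hamiltonian with zero tangential differences, is nondecreasing in its first argument, nonincreasing in its second, and coercive on the diagonal. So there is $R>\operatorname{Lip}u_0$ such that $p_{j-1}\ge p_j$ implies $|p_{j-1}|,|p_j|\le R$.

If some $p_j>R$, the sequence increases from then on. This is impossible, because the solution stays within $Ct$ of $u_0$. Hence $p_j\le R$. The junction equation and (A3) now bound $p_0$ from below, and $p_j\ge\min(p_{j-1},-R)$ for all $j\ge1$.

Limit points solve (1.1) by monotonicity and consistency [BS]. Uniqueness follows from Theorem 1, whose proof does not use this lemma. ∎

## 3. Proof of Theorem 1

We reduce to functions of the normal variable and double that variable with a free slope $k$. These ideas come from [LS1, LS2, M], and we use separate base points for $u$ and $v$ as in [FIM]. The new ingredients are a reduction with no blow-up and, for $d=0$, penalizations adapted to the level sets of the Hamiltonians.

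Put $\eta=\eta(\varepsilon)$, and let $\mathbf e$ be the time direction. Put $\sigma=1$ if $v$ is the Lipschitz function and $\sigma=-1$ otherwise. Let $L_1=L+4$ and $\Lambda=L_1+2$. By (A3), fix $K\ge R\ge\Lambda$ such that, whenever $|\theta|\le6\Lambda$,

$$
E_i>0\ \text{ if }p\ge R,\qquad B>0\ \text{ if }\max_i p_i\le R\text{ and }\min_i p_i\le-K.\tag{3.1}
$$

Let $0<\alpha\le\eta$, $\gamma=C_1\eta$ and $\kappa=C_2\gamma$, and set

$$\tilde u_i=u_i-\kappa t-\gamma e^{-x}-\alpha\sqrt{1+|z|^2+x^2}.$$

The constants $C_0,C_1,C_2\ge1$ will be chosen large. Then $\varepsilon$ is taken small, in particular so that $\kappa\le1$. Constants denoted by $C$ do not depend on $C_0,C_1,C_2,\alpha,\varepsilon$.

### Step 1. The tangential penalization

If $d\ge1$, put $m\equiv0$ and $\Psi_1\equiv0$. If $d=0$, put $m(r)=\min(1,|r|)$ and

$$
\Psi_1(t,x,\lambda)=\frac{\varepsilon}{2KN\eta^2}\sum_i\int_{-K}^K\chi\big(\lambda+H_i(t,x,q)\big)\,dq ,
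$$

where $\chi(0)=\chi'(0)=0$ and $\chi''(r)=(\eta+|r|)^{-1}\mathbf 1_{|r|\le1}$. We have $|\chi'|\le\log(1+1/\eta)\le|\log\varepsilon|$. Hence $|\partial_\lambda\Psi_1|\le\eta$, and $\Psi_1$ is $C_g\eta$-Lipschitz in $(t,x)$ for some constant $C_g$.

In both cases define

$$
g(W;t,x)=\sup_\theta\Big\{\theta\cdot W-\frac\eta2|\theta-\sigma\Lambda\mathbf e|^2-\Psi_1(t,x,\lambda)\Big\}.
$$

This function is convex in $W$, its gradient $Dg$ in $W$ is $\eta^{-1}$-Lipschitz, and it is $C_g\eta$-Lipschitz in $(t,x)$. Moreover,

$$
g\ge-C\eta,\qquad g(0;t,x)\le0,\qquad |Dg(W;t,x)-\sigma\Lambda\mathbf e-W/\eta|\le1.\tag{3.2}
$$

Write $Z'=(s,z')$ and set

$$M=\max_{i,Z,Z',x}\big\{\tilde u_i(Z,x)-v_i(Z',x)-g(Z-Z';t,x)\big\}.$$

Variables always range over the domains of the functions concerned. The maximum is attained, say at $(\hat\imath,\hat Z,\hat Z',\hat x)$. It suffices to prove $M\le C_0\eta$, since we can then take $Z=Z'$ and let $\alpha\to0$. **Assume $M>C_0\eta$.**

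Put $\hat g=g(\cdot\,;\hat t,\hat x)$, $\hat W=\hat Z-\hat Z'$ and $\hat\theta=D\hat g(\hat W)$. Moving the tangential variable of the Lipschitz function onto the other one gives $\hat g(\hat W)-\hat g(0)\le L_1|\hat W|$. By (3.2), $|\hat W|\le4\Lambda\eta$ and $|\hat\theta|\le6\Lambda$. Define

$$
e_i(p)=E_i(\hat Z,\hat x,\hat\theta,p),\qquad
\nu=\eta+\frac{\varepsilon}{\eta^2}\sum_i\int_{-K}^K\frac{dq}{\eta+m(e_i(q))},\qquad
\rho=\nu\eta,\quad\delta=\nu\eta^2 .
$$

Then $\eta\le\nu\le C$ and $\varepsilon\le\delta\le\rho\le C\eta$. We claim that for each $C$ there is $C'$ such that

$$|W-\hat W|\le C\rho\quad\Longrightarrow\quad|D\hat g(W)-\hat\theta|\le C'\eta.\tag{3.3}$$

For $d\ge1$ this holds because $\nu=(1+2KN)\eta$.

For $d=0$, the inverse of $\hat g'$ is $\Psi'$, where $\Psi(\lambda)=\frac\eta2(\lambda-\sigma\Lambda)^2+\Psi_1(\hat t,\hat x,\lambda)$. We have $\chi''\ge(\eta+m)^{-1}-1$, $\varepsilon/\eta^2\le\eta/2$, and $\eta+m(r+r')\le(\eta+m(r))(1+|r'|/\eta)$. Therefore, almost everywhere,

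$$\Psi''(\lambda)\ge\frac{\nu}{2KN}\cdot\frac{\eta}{\eta+|\lambda-\hat\theta|}.$$

Integration gives $|\Psi'(\lambda)-\Psi'(\hat\theta)|\ge\frac{\rho}{2KN}\log(1+|\lambda-\hat\theta|/\eta)$, which proves (3.3).

### Step 2. Reduction to one variable

With $a=Z-\hat Z$ and $b=Z'-\hat Z'$, set

$$
\psi^+(Z)=\tfrac12\hat g(\hat W+2a)+\frac{|a|^2}\nu,\qquad
\psi^-(Z')=-\tfrac12\hat g(\hat W-2b)-\frac{|b|^2}\nu,
$$
$$
\zeta(x)=(C_g+1)\,\eta\sqrt{(x-\hat x)^2+\rho^2}.
$$

These three functions have $C\eta^{-1}$-Lipschitz gradients, and $|\zeta'|\le C\eta$. We use the convexity of $\hat g$, the Lipschitz dependence of $g$ on $(t,x)$, and the inequality $C_g\eta|a|\le|a|^2/(2\nu)+C\delta$. They give

$$
\tilde u_i(Z,x)-\psi^+(Z)-\zeta(x)-v_i(Z',x)+\psi^-(Z')\le M+C\delta-\frac{|a|^2+|b|^2}{2\nu}-\eta|x-\hat x|.\tag{3.4}
$$

Define

$$
U_i(x)=\max_Z\{\tilde u_i(Z,x)-\psi^+(Z)\}-\zeta(x),\qquad V_i(y)=\min_{Z'}\{v_i(Z',y)-\psi^-(Z')\}.
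$$

These are upper and lower semicontinuous, respectively. The one built from the Lipschitz function is $L_1$-Lipschitz on $[0,\infty)$. Their values $U(0)$ and $V(0)$ at the junction do not depend on $i$. Also

$$U_{\hat\imath}(\hat x)-V_{\hat\imath}(\hat x)\ge M-\zeta(\hat x)\ge M-C\delta.\tag{3.5}$$

**Localization.** *Suppose $|x-y|\le C\delta$ and $U_i(x)-V_i(y)\ge M-C\delta$. Let $Z$ and $Z'$ realize $U_i(x)$ and $V_i(y)$. Then:*

- *$(Z,x)$ and $(Z',y)$ are within $C'\eta$ of $(\hat Z,\hat x)$;*
- *$D\psi^+(Z)$ and $D\psi^-(Z')$ are within $C'\eta$ of $\hat\theta$;*
- *$t>0$ and $s>0$, provided $C_0$ is large.*

To prove this, move the normal variable of the Lipschitz function onto the other one and apply (3.4). This gives $|a|+|b|+|x-\hat x|+|y-\hat x|\le C\rho$. The first two assertions follow, using (3.3).

For the third, suppose $\sigma=1$. At $s=0$ the time component of $\hat W-2b$ is $\hat t+\hat s\ge0$. By (3.2), $\partial_s\psi^-\ge\Lambda-1>L_1$ there. So the minimum defining $V_i(y)$ is not attained at $s=0$.

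If $t=0$, the initial ordering and the Lipschitz bound give $\tilde u_i(Z,x)-v_i(Z',y)\le C\eta$. Since $\psi^+-\psi^-+\zeta\ge-C\eta$, we get $M\le C\eta$. This is excluded for large $C_0$.

For $\sigma=-1$ the roles of $t$ and $s$ are exchanged, and we use $\partial_t\psi^+\le1-\Lambda$ at $t=0$.

### Step 3. Doubling the normal variable

Let $\ell$ be a Lipschitz constant for all the $e_i$ on $[-K-1,K+1]$, and put $A=4(1+\ell)$. For $|k|\le K$, define a convex superlinear $C^{1,1}$ function $\Gamma=\Gamma_{i,k}$ by

$$
\Gamma(r)=kr\ \text{ for }|r|\le\varepsilon,\qquad A\varepsilon\,\Gamma''=\eta+m(e_i(\Gamma'))\ \text{ for }|r|>\varepsilon .
$$

By (3.4) and the Lipschitz bound, the function

$$\Phi_{i,k}(x,y)=U_i(x)-V_i(y)-\Gamma(x-y)$$

attains its maximum. Let $(x,y)$ be a maximum point.

Move the variable of the Lipschitz function slightly towards the other one. This shows that $k\le\Gamma'(x-y)\le L_1$ if $x>y$, and $-L_1\le\Gamma'(x-y)\le k$ if $x<y$. Thus $|\Gamma'(x-y)|\le K$ in all cases. The differential equation for $\Gamma$ gives

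$$|x-y|\le\varepsilon+A\varepsilon\int_{-K}^K\frac{dq}{\eta+m(e_i(q))}\le C\delta.\tag{3.6}$$

Let $I=[x-y-\varepsilon,x-y+\varepsilon]$. Since $\Gamma''\le2/(A\varepsilon)$, we have $|\Gamma'|\le K+1$ on $I$. There the function $n=\eta+m(e_i(\Gamma'))$ satisfies $|n'|\le\ell n/(A\varepsilon)$, so $\max_In\le2\min_In$. Hence, for every $p\in\Gamma'(I)$,

$$\varepsilon\sup_I\Gamma''+\big|e_i(p)-e_i(\Gamma'(x-y))\big|\le\tfrac12\big(\eta+|e_i(p)|\big).\tag{3.7}$$

Now suppose that

$$\max\Phi_{i,k}\ge M-C\delta.\tag{3.8}$$

Then Localization applies, by (3.6). If $x>0$, the function $\psi^++\zeta+\Gamma(\cdot-y)+(u_i-\tilde u_i)$ tests $u_i$ at $(Z,x)$. If $y>0$, the function $\psi^--\Gamma(x-\cdot)$ tests $v_i$ from below at $(Z',y)$. By (3.7) and $\varepsilon/\eta\le\eta$, these tests give, respectively,

$$e_i(p)+\kappa\le\tfrac12|e_i(p)|+C\gamma,\qquad e_i(p)\ge-\tfrac12|e_i(p)|-C\eta .$$

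For large $C_2$ we conclude that, for all $p\in\Gamma'(I)$,

$$x>0\ \Rightarrow\ e_i(p)<-\kappa/2,\qquad y>0\ \Rightarrow\ e_i(p)>-\kappa/2.\tag{3.9}$$

In particular, $xy=0$.

By (3.5), condition (3.8) holds for $i=\hat\imath$ and $k=\sigma K$. For this $k$ the variable of the Lipschitz function is nonzero at the maximum: since $K>L_1$, increasing it from $0$ would increase $\Phi_{i,k}$. So the other variable is zero. Then (3.6) and the Lipschitz bound give

$$U(0)-V(0)\ge M-C\delta.\tag{3.10}$$

Since $\Phi_{i,k}(0,0)=U(0)-V(0)$, condition (3.8) holds with a larger constant for **all** $i$ and all $|k|\le K$. We choose $C_0$ and $C_2$ large enough for this constant too. Then (3.9) holds for all $i$ and $k$.

### Step 4. The junction condition

Consider the following compact subsets of $[-K-1,K+1]$:

$$
\mathcal P_i=\{p:\ e_i(p)\ge-\kappa/2,\ \ U_i(x)\le U(0)+px\text{ for }x\le\varepsilon\},
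$$
$$
\mathcal Q_i=\{q:\ e_i(q)\le-\kappa/2,\ \ V_i(y)\ge V(0)+qy\text{ for }y\le\varepsilon\}.
$$

*For every $|k|\le K$, either $\mathcal P_i$ has an element $\le k$ or $\mathcal Q_i$ has an element $\ge k$.* To see this, let $(x,y)$ maximize $\Phi_{i,k}$, and use (3.9) and the convexity of $\Gamma$.

- If $x=0<y$, then $\Gamma'(\varepsilon-y)$ belongs to $\mathcal P_i$ and is $\le k$.
- If $y=0<x$, then $\Gamma'(x-\varepsilon)$ belongs to $\mathcal Q_i$ and is $\ge k$.
- If $x=y=0$, then $k\in\mathcal P_i\cup\mathcal Q_i$.

By (3.1), $\mathcal Q_i$ has no element $\ge R$. Therefore $p_i=\min\mathcal P_i$ exists and $p_i\le R$.

Let $\bar Z$ and $\bar Z'$ realize $U(0)$ and $V(0)$. Localization applies to them by (3.10). The functions $\psi^++\zeta+p_ix+(u_i-\tilde u_i)$ have a common trace and test $u_i$ at $(\bar Z,0)$. The error allowed in the definition is at most $C\eta$. Each $E_i$ is at least $\kappa/2-C\gamma$, which exceeds this error for large $C_2$. So the inequality for $B$ holds.

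The tangential gradient of these test functions is $\hat\theta+\kappa\mathbf e+O(\eta)$, and their normal derivatives are $p_i-\gamma+O(\eta)$. By (A1), (A2) and $\kappa\ge\gamma$,

$$B(\hat Z,\hat\theta,p)\le C\eta-c_0\gamma.\tag{3.11}$$

For large $C_1$ the right side is negative, so (3.1) gives $p_i>-K$ for every $i$. Apply the alternative above with $k\uparrow p_i$. By compactness there is $q_i\in\mathcal Q_i$ with $q_i\ge p_i$.

The functions $\psi^-+q_iy$ test $v_i$ from below at $(\bar Z',0)$. Each $E_i$ is at most $-\kappa/2+C\eta$, so again the inequality for $B$ holds. By monotonicity,

$$B(\hat Z,\hat\theta,p)\ge B(\hat Z,\hat\theta,q)\ge-C\eta .$$

For large $C_1$ this contradicts (3.11). ∎

## 4. Proof of Theorem 2

We specify the Hamiltonians only on the box $\mathcal B=[-3,3]^{d+1}$. The arguments of §§4.1–4.2 apply to every Lipschitz coercive extension. For part 1, use the extension $H_\pm(\pi P)+|P-\pi P|$, where $\pi$ is the projection onto $\mathcal B$.

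In branch coordinates, $H_1(\xi,p)=H_+(\xi,p)$ and $H_2(\xi,p)=H_-(\xi,-p)$. In this section $D$ is the spatial gradient, $h=\varepsilon/\vartheta$, and $\mathcal L\varphi=\varphi_t+H(x,D\varphi)-\varepsilon\Delta\varphi$.

**Lemma 5.** *Let $r$ be small. Let $w$ be continuous, with $w-u_0$ bounded above and $w(0,\cdot)\le u_0$. Suppose the following at each point $P$ with $t>0$.*

*(a) If $x\ne0$, there is a smooth $\varphi\le w$ on the part of that branch within distance $h+\Delta t$ of $P$, with equality at $P$. It satisfies $\mathcal L\varphi(P)\le0$, $D\varphi(P)\in[-\frac52,\frac52]^{d+1}$ and*
$$h\big(|\varphi_{tt}|+|D\varphi_t|\big)+h^2|D^3\varphi|\le Cr^2 .$$

*(b) If $x=0$, there are smooth functions $f_i\le w_i(t,z,\cdot)$ on $[0,h]$, with equality at $0$, such that $f_1'+f_2'\ge0$.*

*Then $u^\varepsilon\ge w-C'r^2$ for both (V) and (LF).*

*Proof.* For (V), consider
$$w-u^\varepsilon+\gamma\big(|x|-2\sqrt{1+|z|^2+x^2}\big)-C''\gamma t,\qquad\gamma>0.$$
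A positive maximum must occur at $t>0$. It cannot lie on the interface: by (b), the two outward derivatives of a function touching from below there would sum to at least $2\gamma$. For large $C''$ it cannot lie elsewhere, by (a). Let $\gamma\to0$.

For (LF), Taylor's formula and monotonicity show that $w-C'r^2t$ is a discrete subsolution off the interface. By (b), its value on the interface is at most the average of the two neighbouring values. Conclude by induction in time. ∎

### 4.1 The exponent 1/4

The example is modelled on Taylor dispersion [T]. A weak drift confines characteristics near the interface, where opposite tangential velocities on the two sides enhance the diffusion.

It suffices to take $d=1$, since further variables can be ignored. Let $\eta=\varepsilon^{1/4}$. Let $s$ be the $4\eta$-periodic function with $s(\xi)=\xi$ on $[-\eta,\eta]$ and $s(\xi)=2\eta-\xi$ on $[\eta,3\eta]$. Set

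$$H_\pm(\xi,p)=\pm\big(\eta p+s(\xi)\big),\qquad u_0=|z|+|x| .$$

**The limit solution.** In branch coordinates, $H_1=\eta p+s(\xi)$ and $H_2=\eta p-s(\xi)$. Since $|s|\le\eta$, the function $u_0$ is a supersolution off the interface.

At the interface, a test function from below has $\lambda\ge0$, $|\xi|\le1$ and normal slopes $q_1,q_2\le1$. If $q_1+q_2\le0$, the Kirchhoff inequality holds. Otherwise $|q_i|\le1$ and $H_1+H_2=\eta(q_1+q_2)>0$, so one of the branch inequalities holds. Thus $u_0$ is a supersolution, and comparison gives $u(t,0,0)\le0$.

**The barrier.** Fix a smooth function $b$ supported in $[-\frac12,\frac12]$, with $0\le b\le1$ and $b(0)=1$. Fix a smooth even convex $\chi_0$ with $\chi_0(0)=0$ and $|\chi_0'|=1$ outside $(-\frac12,\frac12)$. For a small absolute constant $c>0$, put $\chi(x)=c\eta^3\chi_0(x/\eta^3)$ and

$$
f(t,z,x;\xi)=\xi z+\frac{x^2}{2\eta^3}-\frac\eta2\Big(s(\xi)+\frac x{\eta^2}\Big)^2+b(\xi)\big(c\eta t-\chi(x)\big),\qquad w=\max_{|\xi|\le1}f .
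$$

The second and third terms of $f$ sum to $-s(\xi)x/\eta-\eta s(\xi)^2/2\le|x|$. Hence $w\le u_0+c\eta t$. Taking $\xi=0$ gives $w(t,0,0)\ge c\eta t$. Also

$$(f_t,f_z,f_x)=\big(c\eta b,\ \xi,\ -s/\eta-b\chi'\big),\qquad f_t+H(x,Df)=\eta b\,(c-|\chi'|).\tag{4.1}$$

Fix $P=(t,z,x)$ and a maximizing $\xi$. If $b(\xi)=0$ or $|x|\ge\eta^3/2$, take $\varphi=f(\cdot\,;\xi)$. Then $\mathcal L\varphi(P)=0$ when $x\neq0$. If $b(\xi)=0$, this function is affine.

Otherwise, let $\tilde s$ be the affine function that agrees with $s$ on a linear piece containing $\xi$. Define $\tilde f$ by replacing $s$ with $\tilde s$ in $f$. We have $s=s\circ\tilde s$, and $s$ is $1$-Lipschitz and fixes each point of $[-\eta,\eta]$. Therefore, for $|x'|\le\eta^3$ and all $\xi'$,
$$|s(\xi')+x'/\eta^2|\le|\tilde s(\xi')+x'/\eta^2|.$$
So $\tilde f\le f$ in that region. Define the affine function $\xi'(x')=\xi\pm(x'-x)/\eta^2$, with the sign chosen to make $\tilde s(\xi'(x'))+x'/\eta^2$ constant. Put

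$$\varphi(t',z',x')=\tilde f\big(t',z',x';\xi'(x')\big).$$

Since $|\xi|\le\frac12$ and $h=O(\eta^4)$, we have $\varphi\le w$ within distance $h+\Delta t$ of $P$, with equality at $P$. The function $\tilde f(P;\cdot)$ has an interior maximum at $\xi$, so the first derivatives of $\varphi$ at $P$ are those in (4.1).

The last term of $f$ contributes $O(c\eta^{-3})$ to $\varphi_{xx}$. Hence, for small $c$, on this neighbourhood,

$$\varphi_{zz}=0,\qquad\varphi_{xx}\ge(1-Cc)\eta^{-3}\ge\tfrac12\eta^{-3}.$$

It follows that $\mathcal L\varphi(P)\le c\eta-\eta/2\le0$ when $x\ne0$.

In all cases $\varphi_{tt}=0$, $|D\varphi_t|\le C\eta^{-1}$ and $|D^3\varphi|\le C\eta^{-6}$. This proves (a) with $r=\eta$. At interface points $\varphi$ is convex in $x$, which gives (b). Lemma 5 yields

$$(u^\varepsilon-u)(t,0,0)\ge c\eta t-C\eta^2 .$$

### 4.2 The exponent 1/3

Here branch 2 acts as a switch. An incoming wave flips its slope at the junction between approximately $2$ and $-2$. With viscosity, branch 1 averages the resulting oscillation before its Hamiltonian acts. Without viscosity it does not.

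Let $d=0$ and $\tau=(2\varepsilon)^{1/3}$. In branch coordinates set

$$H_1(p)=\frac{\tau}{32}(p-1)_+,\qquad H_2(p)=\min\{|p-1|,|p+3|\}-1 .$$

The function $H_2$ equals $-p$ on $[-1,1]$. It is concave on $[-3,1]$ and convex on $[-1,3]$. Put

$$W(r)=\tau\Big(\frac{15}{16}-\cos\frac r\tau\Big),\qquad u_{0,1}(x)=x,\qquad u_{0,2}(x)=\max\{W(x),-2x\}.$$

Since $|W'|\le1$, the function $W(t+x)$ solves the inviscid equation on branch 2.

**The limit solution.** Define

$$G(t)=-\frac\tau{64}\int_0^t\big(32\cos(r/\tau)-31\big)_+\,dr .$$

Then $G$ and $G'$ take values in $[-\tau/64,0]$. For small $\tau$, $G(t)\le-c\tau$ when $t\ge\frac12$. If $G'(t)\ne0$, then $W(t)<-\tau/32<G(t)$. Put

$$\bar v_1=G+2x,\qquad\bar v_2=\min\Big\{G+3x,\ \max\big\{G-\tfrac74x,\ W(t+x)\big\}\Big\}.$$

Both functions have trace $G$, and $\bar v(0,\cdot)\ge u_0$.

On branch 1, $G'+H_1(2)\ge0$. On branch 2, each of the three smooth functions is a supersolution, because $H_2(3)=1$ and $H_2(-\frac74)=\frac14$. The inner maximum is also a supersolution: its lower test gradients are convex combinations of the two gradients, and $H_2$ is concave on $[-3,1]$. So $\bar v_2$ is a supersolution.

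At the junction, a test function from below has $\lambda\ge G'(t)$, $q_1\le2$ and $q_2\le3$. Suppose the Kirchhoff inequality fails, so that $q_1+q_2>0$. Then $q_1\in(-3,2]$.

- If $G'(t)=0$, then $\lambda+H_1(q_1)\ge0$.
- If $G'(t)\ne0$, then $q_2\le-\frac74$. Hence $q_1>\frac74$ and $H_1(q_1)\ge3\tau/128\ge-\lambda$.

Thus $\bar v$ is a supersolution of (1.1), and comparison gives

$$u(t,0)\le-c\tau\qquad\text{for }\tfrac12\le t\le1.\tag{4.2}$$

**The barrier on branch 1.** Put $w_1(t,x)=\tau^2\Omega(t/\tau,x/\tau^2)$, where

$$\Omega(s,X)=X-2+e^{-X}\big(\tfrac12-\cos(s-X)-\sin(s-X)\big).$$

Then $\Omega\le X$, and

$$\Omega_X=1+e^{-X}\big(2\cos(s-X)-\tfrac12\big)\in[-\tfrac32,\tfrac52],\qquad\Omega_s-\tfrac12\Omega_{XX}=-\tfrac14e^{-X}.$$

Hence $\mathcal Lw_1\le\tau e^{-X}(-\frac14+\frac3{64})<0$. The trace $g(t)=w_1(t,0)$ satisfies $-3\tau^2\le g\le0$ and $|g'|\le2\tau$.

**The barrier on branch 2.** Put

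$$Y_0=g-\tfrac94x,\qquad Y_1=g+\tfrac74x,\qquad Y_2=W(t+x)-\frac{\tau t}{128}.$$

Fix a smooth convex function $S$ with $S(r)=r_+$ for $|r|\ge1/128$. Define

$$Y=Y_1-\tau S\big((Y_1-Y_2)/\tau\big),\qquad w_2=\max(Y_0,Y).$$

Then $Y\le\min(Y_1,Y_2)$. So $w_2$ has trace $g$, and $w(0,\cdot)\le u_0$.

Since $H_2(-\frac94)=H_2(\frac74)=-\frac14$, we have $\mathcal LY_0,\mathcal LY_1\le2\tau-\frac14$. Also $\mathcal LY_2\le-\tau/128+\tau^2/2$. The space-time gradient of $Y$ is a convex combination of those of $Y_1$ and $Y_2$, and $H_2$ is convex on $[-1,3]$. Therefore, for small $\tau$,

$$\mathcal LY\le\max(\mathcal LY_1,\mathcal LY_2)+C\varepsilon/\tau<0 .$$

For $\varphi\in\{w_1,Y_0,Y\}$ we have $|\varphi_{tt}|+|\varphi_{xt}|\le C/\tau$ and $|\varphi_{xxx}|\le C/\tau^4$. Thus (a) holds with $r=\tau$.

**The junction inequality.** For $0\le x\le h$ we have $\partial_xw_1=\frac12+2\cos(t/\tau)+O(\tau)$. Take $f_1=w_1$.

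- If $\cos(t/\tau)\ge\frac{29}{32}$, take $f_2=Y_0$. Then $f_1'+f_2'\ge\frac1{16}-O(\tau)$.
- Otherwise $W(t)\ge\tau/32$. For $x\le\tau/200$ this gives $Y_2-Y_1\ge\tau/128$, so $Y=Y_1$. Take $f_2=Y_1$. Then $f_1'+f_2'\ge\frac14-O(\tau)$.

So (b) holds, and Lemma 5 gives $u^\varepsilon(t,0)\ge-C\tau^2$. Together with (4.2) and §4.1, this proves part 1.

### 4.3 A single problem

Let $r_n=4^{-n}$ for $n\ge2$. Choose small $\varepsilon_n$ with $\omega(\varepsilon_n)+\varepsilon_n^{1/2}\le r_n/n$. Let $(H^n_\pm,u_0^n)$ be the example above for $\varepsilon_n$, and let $\mathbf n$ be the unit vector in the $x$ direction. Define

$$H_\pm(10r_n\mathbf n+r_nP)=r_nH_\pm^n(P)\qquad(P\in\mathcal B).$$

The $n$th box is at distance at least $3r_n$ from the smaller ones, and $H_\pm=O(r_n)$ on it. So $H_\pm$ is Lipschitz on the union of the boxes. Extend it to a Lipschitz coercive function.

The change of unknown $u\mapsto10r_nx+r_nu$ preserves the form of (1.1), (V) and (LF). So does the simultaneous dilation of $u$, time, space and $\varepsilon$ by a factor $\ell\in(0,1]$. Put $\phi_n=10r_nx+r_nu_0^n$, which is $1$-Lipschitz and vanishes at the origin. It follows that the datum $\ell\phi_n(\cdot/\ell)$, with parameter $\ell\varepsilon_n$, produces an error of at least

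$$c\,\ell\,r_n\varepsilon_n^\beta\tag{4.3}$$

at the origin, at some time $t\le\ell$.

This error is local. Write $X=(z,x)$, and suppose two $1$-Lipschitz data agree on the cube $|X|_\infty\le C_*\ell$, with $C_*$ large. At the origin and for $t\le\ell$, their (LF) solutions agree, because the stencil is finite. By Lemma 4 their limit solutions agree too. Their (V) solutions differ there by at most $C\varepsilon$, by comparison with the supersolution

$$2\varepsilon\sum_{j,\pm}\exp\big((\pm X_j-C_*(\ell-t))/\varepsilon\big)$$

of $\partial_t\psi=\operatorname{Lip}(H)|D\psi|+\varepsilon\Delta\psi$.

Let $\mathcal X$ be the complete metric space of bounded $1$-Lipschitz functions with the sup norm. Let $\mathcal X_M$ consist of the data for which $\|u^\varepsilon-u\|_\infty\le M\omega(\varepsilon)\varepsilon^\beta$ for all $\varepsilon\le1/M$. The solution maps are contractions, so $\mathcal X_M$ is closed.

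Given $u_0\in\mathcal X$, take the pointwise median of

$$u_0-C\ell,\qquad u_0(0)+\ell\phi_n(\cdot/\ell),\qquad u_0+C\ell .$$

It lies in $\mathcal X$, within $C\ell$ of $u_0$. For a suitable $C$ it equals the middle function on the cube. By (4.3), its error at $\varepsilon=\ell\varepsilon_n$ is at least $c\ell r_n\varepsilon_n^\beta-C\ell\varepsilon_n$. After division by $\omega(\varepsilon)\varepsilon^\beta$, this tends to infinity with $n$. So the median is not in $\mathcal X_M$ for large $n$.

Since $\ell$ is arbitrary, $\mathcal X_M$ has empty interior. Baire's theorem proves part 2, in fact for a residual set of initial data. ∎

## 5. Proof of Theorem 3

We extend each branch past the junction, regularize on the whole line, and translate the result back. No vertex test function is needed.

By Lemma 4, $U$ and $u$ are defined for all $t\ge0$ and are uniformly Lipschitz. Put

$$A_i=\min H_i,\qquad A=\min_{k\in\mathbb R^N}\max\{F(k),H_1(k_1),\dots,H_N(k_N)\}.$$

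By (A3) the minimum is attained, say at $k^*$. Clearly $A\ge A_i$.

### Step 1. A discrete flux limiter

*There is a uniformly Lipschitz grid function $m(t)$ with*

$$D_tm\le-A,\qquad|m(t)-U(t,0)|\le Ch.\tag{5.1}$$

If $A=A_j$ for some $j$, take $m(t)=U_j(t,h)$.

Otherwise, for $\max_iA_i\le a<A$, let $k_i(a)=\max\{p:H_i(p)\le a\}$. Then $H_i^+(k_i(a))=a$, and $F(k(a))\ge A$ by the definition of $A$. Letting $a\uparrow A$ gives $\bar k$ with $H_i^+(\bar k_i)=A\le F(\bar k)$. Set

$$m(t)=\max\Big\{U(t,0),\ \max_i\big(U_i(t,h)-h\bar k_i\big)\Big\}.$$

By monotonicity, $U(t+\Delta t,0)\le m(t)-\Delta t\,F(\bar k)$. The map $(a,b)\mapsto b-\Delta t\,H_i^+((b-a)/h)$ is also nondecreasing in both variables. Hence

$$U_i(t+\Delta t,h)\le U_i(t,h)-\Delta t\,H_i^+(D^-U_i(t,h))\le m(t)+h\bar k_i-A\Delta t .$$

This proves (5.1). Letting $h\to0$ shows that $u(t,0)+At$ is nonincreasing.

### Step 2. $U\le u+C\sqrt h$

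Let $r=h\lceil h^{-1/2}\rceil$. For $x\le h$, put $\mu(x)=(1+(x-h)/r)_+$. Let $f_i$ be continuous, with $f_i(h)=0$, slope $p_i^0$ on $(h-r,h)$, and slope $k_i^*$ on $(-\infty,h-r)$. On $h\mathbb Z$ define

$$
\tilde U_i(t,x)=\begin{cases}U_i(t,x),&x\ge h,\\ \mu(x)U_i(t,h)+(1-\mu(x))m(t)+f_i(x),&x\le h.\end{cases}
$$

This function is uniformly Lipschitz. Its slopes between $h-r$ and $h$ are $p_i^0+O(\sqrt h)$. We claim that on all of $h\mathbb Z$,

$$D_t\tilde U_i+\max\{H_i^+(D^-\tilde U_i),H_i^-(D^+\tilde U_i)\}\le C\sqrt h.\tag{5.2}$$

- For $x\le h-r$, the time difference is at most $-A$ and the maximum is at most $A+C\sqrt h$.
- For $h-r<x<h$, the same holds with $A_i$ in place of $A$.
- At $x=h$, only the backward slope has changed, and now $H_i^+(D^-\tilde U_i)\le A_i+C\sqrt h\le H_i^-(D^+\tilde U_i)+C\sqrt h$.
- For $x>h$, nothing has changed.

For $t\ge0$ and $x\in\mathbb R$, define

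$$V_i(t,x)=\max_{(s,y)\text{ in the grid}}\Big\{\tilde U_i(s,y)-\frac{(t-s)^2+(x-y)^2}{2\sqrt h}\Big\}.\tag{5.3}$$

Maximizers lie within $C\sqrt h$ of $(t,x)$. So $V_i$ is uniformly Lipschitz, and it differs from $\tilde U_i$ by $O(\sqrt h)$ on the grid.

Let $\rho$ be a large multiple of $\sqrt h$. For $t\ge\rho$, an upper test gradient of $V_i$ is the gradient of a paraboloid of curvature $h^{-1/2}$ that touches $\tilde U_i$ from above at a positive time. By (5.2), monotonicity and consistency,
$$\partial_tV_i+H_i(\partial_xV_i)\le C\sqrt h$$
in the viscosity sense.

Near $x=-\rho$ the variables separate: $V_i=\hat m(t)+\hat f_i(x)$, where hats denote the corresponding one-variable sup-convolutions. There $|\hat f_i|\le C\sqrt h$ and $\hat f_i'=k_i^*+O(\sqrt h)$. Also $\hat m'\le-A+C\sqrt h$ for $t\ge\rho$. Set

$$w_i(t,x)=V_i(t+\rho,x-\rho)-\hat f_i(-\rho)-C'\sqrt h\,(1+t),\qquad x\ge0 .$$

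These functions have a common trace. An upper test function at the junction has normal slopes $p_i\ge k_i^*-C\sqrt h$, so $F(p)\le A+C\sqrt h$. For large $C'$, it follows that $w$ is a subsolution of (1.1) with $w(0,\cdot)\le u_0$. Comparison gives $w\le u$. Since $|w-U|\le C\sqrt h$ up to time $T$, the claim follows.

### Step 3. $u\le U+C\sqrt h$

Put $g(t)=u(t,0)$. Extend $u_i$ to $x<0$ by $g(t)+k_i^*x$, and call the result $\tilde u_i$. We claim that $\partial_t\tilde u_i+H_i(\partial_x\tilde u_i)\le0$ on the whole line.

For $x<0$ this follows from $g'\le-A$ and $H_i(k_i^*)\le A$. Let $\varphi$ touch $\tilde u_i$ strictly from above at $(t,0)$, with gradient $(\lambda,p)$. Then $\lambda\le-A$ and $p\le k_i^*$, so $\lambda+H_i^+(p)\le0$.

As $\alpha\downarrow0$, the function $u_i-\varphi-\alpha/x$ has local maxima in $x>0$ that converge to $(t,0)$. At these points,

$$\varphi_t+H_i^-(\varphi_x)\le\varphi_t+H_i(\varphi_x-\alpha/x^2)\le0 .$$

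Hence $\lambda+H_i^-(p)\le0$ as well, which proves the claim.

Define $V_i$ as in (5.3), now from $\tilde u_i$ and with $(s,y)\in[0,\infty)\times\mathbb R$. At every point with $t\ge\rho$, the function $V_i$ is touched from below by a paraboloid of curvature $h^{-1/2}$ whose gradient satisfies $\lambda+H_i(p)\le0$. By monotonicity and consistency, $V_i$ satisfies (5.2) for $t\ge\rho$.

For $x\le-\rho/2$ we have $V_i=\hat g(t)+k_i^*x+\frac12\sqrt h\,(k_i^*)^2$, and $\hat g'\le-A$ for $t\ge\rho$. Choose constants $c_i=O(\sqrt h)$ so that the functions

$$w_i(t,x)=V_i(t+\rho,x-\rho)-c_i-C'\sqrt h\,(1+t)$$

have a common trace. At the junction, $D^+w_i=k_i^*$ and $D_tw+F(k^*)\le0$. So, for large $C'$, $w$ is a subsolution of (G) with $w(0,\cdot)\le u_0$. Discrete comparison gives $w\le U$, and $|w-u|\le C\sqrt h$ up to time $T$. ∎
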